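\documentclass[a4paper,reqno,11pt]{article}
\usepackage[hmargin=2.2cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\pa{\partial}
\def\Ai{\mathrm{Ai}}
\def\s{\sigma}
\def\la{\lambda}
\def\vp{\varphi}
\def\un{\underline\nu}
\def\wh{\widehat}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Roman{theoremintro}}
\numberwithin{equation}{section}

\begin{document}

\title{J\'anossy densities and the Stark and cylindrical KdV equations\\ from a single resolvent}
\author{Claude}
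\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys, Glesner, Ruzza, and Tarricone used Riemann--Hilbert problems to express the J\'anossy densities of a thinned Airy point process through the Stark equation, a trace formula, and the cylindrical Korteweg--de\,Vries equation.
We give a short proof of these results, under the same hypothesis on the thinning, which uses one linear equation in a Hilbert space and the Airy transform.
The argument is the same for any number of prescribed points.
We also show that this hypothesis allows solutions of the cylindrical Korteweg--de\,Vries equation which are not classical.
\end{abstract}

\section{Introduction}

Gap probabilities of thinned Airy point processes are tau functions of the cylindrical Korteweg--de\,Vries (cKdV) equation, and they are governed by an integro-differential Painlev\'e~II equation \cite{ACQ,CCR}.
Claeys, Glesner, Ruzza, and Tarricone \cite{CGRT} discovered that this structure survives when finitely many particles are prescribed: the resulting J\'anossy densities are Darboux transforms of the gap probability.

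In this work, we prove their result, which consists of the first three theorems of \cite{CGRT}, by differentiating a resolvent.
The tail asymptotics in the fourth theorem of \cite{CGRT} are a separate matter and are not treated here.
We first define the J\'anossy densities, then review earlier work, and then give the statements.

\subsubsection*{J\'anossy densities of the thinned Airy point process}

For $X\in\R$ and $T>0$, set
\be\label{eq:aK}
a(\la;X,T):=T^{-\frac13}\Ai\bigl(T^{-\frac13}(\la+X)\bigr),\qquad
K(\la,\mu):=\int_X^{+\infty}a(\la;r,T)\,a(\mu;r,T)\,\d r .
\ee
Thus $K$ is the shifted and dilated Airy kernel.
We thin the determinantal point process with kernel $K$ by keeping a particle at $\la$ with probability $\s(\la)$, where $\s$ is as in \cite{CGRT}.

\begin{assumption}\label{ass}
$\s\in C^\infty(\R)$ takes values in $[0,1]$, and $\s(\la)=O(|\la|^{-\frac32-\kappa})$ as $\la\to-\infty$ for some $\kappa>0$.
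\end{assumption}

Throughout, $\un=(\nu_1,\dots,\nu_m)$ is a vector of $m\geq0$ distinct real numbers.
The J\'anossy density is
\be\label{eq:J}
J_\s(X,T|\un):=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{\R^n}\det\bigl(K(z_i,z_j)\bigr)_{i,j=1}^{n+m}\prod_{i=1}^n\s(\la_i)\,\d\la_i,
\qquad z=(\la_1,\dots,\la_n,\un).
\ee
Multiplied by $\prod_i\s(\nu_i)$, it is the density of the event that the thinned process consists of $\nu_1,\dots,\nu_m$ and nothing else.
For $m=0$ it is the gap probability.
We write
\[
V_\s(X,T|\un):=\pa_X^2\log J_\s(X,T|\un),\qquad j_\s(s|\un):=J_\s(s,1|\un),\qquad v_\s(s|\un):=V_\s(s,1|\un).
\]

\subsubsection*{Known results}

For $m=0$, the integro-differential Painlev\'e~II equation was found by Amir, Corwin, and Quastel \cite{ACQ}, who extended the resolvent method of Tracy and Widom \cite{TW}; see also \cite{Kra}.
The KdV equation for general weights is due to Cafasso, Claeys, and Ruzza \cite{CCR}.
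Operator derivations of KdV and KP equations for Fredholm determinants go back to P\"oppe \cite{Pop} and were developed by Quastel and Remenik \cite{QR}.
The reduction from KP to cKdV is discussed by Dai and Sheng \cite{DS}.

For $m\geq1$, Nishigaki \cite{Nis} applied the Tracy--Widom method to J\'anossy densities on intervals.
For general $\s$, the only proof we know of the theorems below is that of \cite{CGRT}.
It encodes the resolvent in a Riemann--Hilbert problem, dresses this with the Airy model problem, and inserts poles by a Schlesinger transformation.
It then needs a Lax pair, a small-norm analysis as $s\to+\infty$, and a contour integral of the logarithmic derivative of the solution.

\subsubsection*{Results for J\'anossy densities}

Assumption~\ref{ass} puts no bound on $\s'$.
Integrals containing $\s'$ are therefore understood as improper integrals, and their convergence is part of the statements.

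\begin{theoremintro}\label{thm:I}
Let $\s$ satisfy Assumption~\ref{ass}.
For each $\la\in\R$, the Stark boundary value problem
\be\label{eq:BVP}
\bigl(\pa_s^2+2v_\s(s|\emptyset)-s\bigr)\vp_\s(\la;s)=\la\,\vp_\s(\la;s),\qquad \vp_\s(\la;s)\sim\Ai(\la+s),\quad s\to+\infty,
\ee
has exactly one solution. For all $s\in\R$ and all $\un$,
\be\label{eq:I1}
j_\s(s|\un)=\det\bigl(L_s^\s(\nu_i,\nu_j)\bigr)_{i,j=1}^m\,j_\s(s|\emptyset),
\ee
where
\be\label{eq:I2}
L_s^\s(\la,\mu)=\int_s^{+\infty}\vp_\s(\la;r)\vp_\s(\mu;r)\,\d r
=\frac{\vp_\s(\la;s)\pa_s\vp_\s(\mu;s)-\pa_s\vp_\s(\la;s)\vp_\s(\mu;s)}{\la-\mu},
\ee
the quotient being extended by continuity to $\la=\mu$, and
\be\label{eq:I3}
j_\s(s|\emptyset)=\exp\biggl(-\int_s^{+\infty}(r-s)\int_\R\vp_\s(\la;r)^2\s'(\la)\,\d\la\,\d r\biggr).
\ee
\end{theoremintro}

\begin{theoremintro}\label{thm:II}
Let $\s$ satisfy Assumption~\ref{ass}. For all $s\in\R$ and all $\un$, the function
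\be\label{eq:II1}
\vp_\s(\la;s|\un):=\frac1{\det\bigl(L_s^\s(\nu_i,\nu_j)\bigr)_{i,j=1}^m}
\det\begin{pmatrix}\vp_\s(\la;s)&\bigl(L_s^\s(\la,\nu_j)\bigr)_{j}\\[3pt]
\bigl(\vp_\s(\nu_i;s)\bigr)_{i}&\bigl(L_s^\s(\nu_i,\nu_j)\bigr)_{i,j}\end{pmatrix}
\ee
vanishes at $\la=\nu_1,\dots,\nu_m$, solves the Stark equation
\be\label{eq:II2}
\bigl(\pa_s^2+2v_\s(s|\un)-s\bigr)\vp_\s(\la;s|\un)=\la\,\vp_\s(\la;s|\un),
\ee
and satisfies the trace formula
\be\label{eq:II3}
v_\s(s|\un)=\int_\R\vp_\s(\la;s|\un)^2\biggl(-\s'(\la)+\sum_{i=1}^m\frac{2(1-\s(\la))}{\la-\nu_i}\biggr)\d\la .
\ee
\end{theoremintro}

Inserting \eqref{eq:II3} into \eqref{eq:II2} gives the deformed integro-differential Painlev\'e~II equation of \cite{CGRT}.

\begin{theoremintro}\label{thm:III}
Let $\s$ satisfy Assumption~\ref{ass}. For all $\un$, the function $V=V_\s(X,T|\un)$ solves the cKdV equation
\be\label{eq:cKdV}
\pa_TV+\frac1{12}\pa_X^3V+V\pa_XV+\frac1{2T}V=0 .
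\ee
More precisely, with $J=J_\s(X,T|\un)$, the identity
\be\label{eq:grouped}
\pa_X^2\Bigl(\pa_T\log J+\frac1{12}\pa_XV\Bigr)+V\pa_XV+\frac1{2T}V=0
\ee
holds at every $X\in\R$, $T>0$, and all derivatives written in it are continuous.
Hence \eqref{eq:cKdV} holds in the sense of distributions, and classically wherever $\pa_X^3V$ exists and is continuous.
If $\s$ decays faster than every power at $-\infty$, then $V$ is smooth.
\end{theoremintro}

In \cite{CGRT}, equation \eqref{eq:cKdV} is stated without a discussion of regularity.
The precision above cannot be avoided: Proposition~\ref{prop:example} gives a $\s$ satisfying Assumption~\ref{ass} for which even $\pa_X^2V$ fails to exist at some point.

\subsubsection*{Methodology and outline}

In Section~\ref{sec:2}, we add unit masses at $\nu_1,\dots,\nu_m$ to the measure $\s(\la)\d\la$ and show that
\[
J_\s(X,T|\un)=(-1)^m\det(P-G).
\]
Here $G$ has kernel $K$, and $P$ is the projection which discards the added masses.
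Since $P$ is constant and commutes with multiplication by $\la$, it behaves in all computations like the identity.
Thus no separate Darboux step is needed.
In Section~\ref{sec:3}, we differentiate the equation $(P-G)\Phi=a$ to obtain the Stark and cKdV equations.
The trace formula comes from the identity $2kk'=(k^2)'$ for the Airy transform $k$ of $\Phi$, and from the fact that the Airy equation has no nonzero solution in $L^2(-\infty,s)$.
Section~\ref{sec:4} contains the example, and is not used in the proofs of the theorems.

Several ingredients are not new.
The equation for $\Phi$ is a Gelfand--Levitan--Marchenko equation written in the spectral variable; see \cite{GH} for Stark inverse scattering and cKdV.
The same type of equation appears for KdV in Rybkin's continuous Darboux transformation \cite{Ryb}, which extends the double commutation method \cite{GT}.
Our differentiations are in the tradition of \cite{Pop,TW,ACQ,QR}.
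Lemma~\ref{lem:norm} uses the same analyticity argument as \cite[Lemma~2.1]{CGRT}, and \eqref{eq:fact} is a form of Fredholm's classical formula for minors.
Lemma~\ref{lem:division} is a variant of the division property of integrable kernels \cite{Buf,BR}.
What we have not found elsewhere is the uniform treatment through $P-G$, the real-variable proof of \eqref{eq:II3}, and the example.

We use without proof the real-line asymptotics of Airy functions, basic facts on trace class determinants (the Fredholm series, Schur complements, and Jacobi's formula; see \cite{Sim}), and the unitarity of the Airy transform, which is recalled next.

\section{Preliminaries on J\'anossy densities}\label{sec:2}

Until Section~\ref{sec:proofs}, the smoothness of $\s$ plays no role: $\s:\R\to[0,1]$ is any measurable function with the decay in Assumption~\ref{ass}.
A prime denotes $\pa_X$, except in $\Ai'$, $\s'$, and for functions of the single variable $r$.
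A dot denotes $\pa_\la$.
Hilbert spaces are real, and $f\otimes g$ is the operator $h\mapsto f\ip gh$.

\subsection{Operator preliminaries}

The Airy transform
\[
\wh h(\la):=\int_\R\Ai(\la+r)h(r)\,\d r
\]
extends to a unitary operator on $L^2(\R)$ which is its own inverse \cite[Lemma~2.1]{BW}.
In particular, $\int\wh f g=\int f\wh g$.
If $h\in L^1\cap L^2$, the integral converges absolutely and $\wh h$ is continuous.
If $h\in L^2$ vanishes on a left half-line, it converges absolutely and $\wh h$ is entire.

Let $Q=Q(\la):=(\la+X)/T$. The Airy equation gives
\be\label{eq:airy}
a''=Qa,\qquad \pa_Ta=-\tfrac13a''',\qquad
\bigl(Q(\la)-Q(\mu)\bigr)K(\la,\mu)=a(\la)a'(\mu)-a'(\la)a(\mu).
\ee
The Airy asymptotics give
\be\label{eq:bound}
a(\la)^2+a'(\la)^2+K(\la,\la)\leq C\,b(\la),\qquad
b(\la):=\begin{cases}(1+|\la|)^{\frac12},&\la\leq0,\\ \e^{-\la},&\la\geq0,\end{cases}
\ee
uniformly for $X$ bounded below and $T$ in compact subsets of $(0,+\infty)$. Introduce
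\[
\omega:=\s(\la)\d\la+\sum_{i=1}^m\delta_{\nu_i},\qquad H:=L^2(\omega)=H_0\oplus\R^m,\qquad H_0:=L^2(\s(\la)\d\la),
\]
and let $P$ be the orthogonal projection of $H$ onto $H_0$.
Unless indicated otherwise, norms and inner products are those of $H$.
Since $\int b\,\d\omega<\infty$, dominated convergence shows that $a$ is a $C^1$ function of $X$ with values in $H$.

Define $A:L^2(X,+\infty)\to H$ by $Ah:=\int_X^{+\infty}h(r)a(\cdot\,;r,T)\,\d r$.
This operator is Hilbert--Schmidt, with squared norm $\int K(\la,\la)\d\omega$.
Hence
\be\label{eq:G}
G:=AA^*=\int_X^{+\infty}a(\cdot\,;r,T)\otimes a(\cdot\,;r,T)\,\d r
\ee
is trace class.
With $K_\la:=K(\la,\cdot)\in H$, we have $(Gg)(\la)=\ip{K_\la}g$ and
\be\label{eq:Gprime}
G'=-a\otimes a,\qquad K_\la'=-a(\la)\,a,\qquad \|K_\la\|^2\leq K(\la,\la)\tr G .
\ee
Again by dominated convergence,
\be\label{eq:decay}
\|a\|,\ \|a'\|,\ \tr G\ \longrightarrow\ 0\qquad\text{as }X\to+\infty .
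\ee
In block form,
\[
G=\begin{pmatrix}G_0&B\\B^*&\mathbf K\end{pmatrix},\qquad Bc=\sum_ic_iK_{\nu_i},\qquad \mathbf K=\bigl(K(\nu_i,\nu_j)\bigr)_{i,j=1}^m .
\]

\begin{lemma}\label{lem:norm}
We have $\|G_0\|<1$, and $\mathbf K$ is positive definite.
\end{lemma}
\begin{proof}
Let $h\neq0$. Up to a dilation, $Ah$ is an Airy transform, so it is entire and $\int_\R(Ah)^2\d\la=\int h^2$.
It vanishes on no interval, and $\s<1$ near $-\infty$, so $\int\s\,(Ah)^2\d\la<\int h^2$.
The compact operator $PA$ attains its norm, whence $\|G_0\|=\|PA\|^2<1$.
Next, $\mathbf K$ is the Gram matrix in $L^2(X,+\infty)$ of the functions $r\mapsto a(\nu_i;r,T)$.
They are linearly independent, being eigenfunctions of $T\pa_r^2-r$ with distinct eigenvalues.
\end{proof}

\subsection{Factorization of J\'anossy densities}

Set
\be\label{eq:L}
L(\la,\mu):=K(\la,\mu)+\ip{K_\la}{(1-G_0)^{-1}K_\mu}_{H_0},\qquad \mathbf L:=\bigl(L(\nu_i,\nu_j)\bigr)_{i,j=1}^m .
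\ee

\begin{proposition}\label{prop:fact}
The operator $P-G$ is invertible, and
\be\label{eq:fact}
J_\s(X,T|\un)=J_\s(X,T|\emptyset)\det\mathbf L=(-1)^m\det(P-G)>0 .
\ee
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:norm}, $\mathbf L=\mathbf K+B^*(1-G_0)^{-1}B$ is positive definite.
The Schur complement of $1-G_0$ in $P-G$ is $-\mathbf L$.
So $P-G$ is invertible, with determinant $(-1)^m\det(1-G_0)\det\mathbf L$.
In the same way, for $D=\mathrm{diag}(t_1,\dots,t_m)$,
\[
\det\bigl(1-(1\oplus D)G\bigr)=\det(1-G_0)\det(1-D\mathbf L).
\]
The left side is the Fredholm series of $K$ for the measure $\s(\la)\d\la+\sum_it_i\delta_{\nu_i}$.
By \eqref{eq:J}, its constant term in $t_1,\dots,t_m$ is $J_\s(X,T|\emptyset)$, and its coefficient of $t_1\cdots t_m$ is $(-1)^mJ_\s(X,T|\un)$.
Comparing with the right side gives \eqref{eq:fact}.
\end{proof}

\section{Resolvent characterization of J\'anossy densities}\label{sec:3}

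\subsection{The wave function}

Define
\be\label{eq:phi}
R:=(P-G)^{-1},\qquad \Phi:=Ra\in H,\qquad \vp(\la):=a(\la)+\ip{K_\la}\Phi\quad(\la\in\R).
\ee
We write $\vp_\emptyset$ for the function $\vp$ when $m=0$.
The equation for $\Phi$ says precisely that $\vp=P\Phi$ in $H$.
In other words,
\be\label{eq:components}
\vp(\nu_1)=\dots=\vp(\nu_m)=0,\qquad \Phi=(\vp,c)\in H_0\oplus\R^m\quad\text{for some }c\in\R^m .
\ee
Its first block reads $\vp=(1-G_0)^{-1}(a+Bc)$ in $H_0$.
Substituting this into \eqref{eq:phi} gives $\vp(\la)=\vp_\emptyset(\la)+\sum_ic_iL(\la,\nu_i)$ for every $\la$.
The zeros of $\vp$ now determine $c$, and
\be\label{eq:darboux}
\vp(\la)=\vp_\emptyset(\la)-\sum_{i,j=1}^mL(\la,\nu_i)\,(\mathbf L^{-1})_{ij}\,\vp_\emptyset(\nu_j).
\ee

Put
\[
F:=\log J_\s(X,T|\un),\qquad u:=\ip a\Phi,\qquad p:=\ip{a'}\Phi .
\]
By Proposition~\ref{prop:fact} and Jacobi's formula, $F'=-\tr(RG')$.
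Since $R$ is self-adjoint, \eqref{eq:Gprime} yields
\be\label{eq:first}
F'=u,\qquad R'=-\Phi\otimes\Phi,\qquad \Phi'=Ra'-u\Phi,\qquad V=u'=p+\ip a{\Phi'}=2p-u^2,
\ee
and
\be\label{eq:phiprime}
\vp'(\la)=a'(\la)-u\,a(\la)+\ip{K_\la}{\Phi'} .
\ee

\subsection{Stark and cKdV equations: proof of Theorem~\ref{thm:III}}

\begin{proposition}\label{prop:equations}
For all $\la,X\in\R$ and $T>0$, the following derivatives exist, are continuous in $(X,T)$, and satisfy
\be\label{eq:stark}
\vp''+2V\vp=Q\vp,
\ee
\be\label{eq:potential}
\Bigl(\pa_TF+\frac1{12}V'\Bigr)'+\frac12V^2+\frac u{2T}=0 .
\ee
\end{proposition}
\begin{proof}
In the first two steps we assume that $\s$ has compact support.
Then multiplication by $Q$ is bounded and self-adjoint on $H$, and all our objects are smooth in $(X,T)$.

\smallskip
\emph{Step 1: the Stark equation.}
Differentiating \eqref{eq:phiprime}, and applying \eqref{eq:airy} to \eqref{eq:phi}, we find
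\begin{align*}
\vp''(\la)&=a''(\la)-u\,a'(\la)-\bigl(V+\ip a{\Phi'}\bigr)a(\la)+\ip{K_\la}{\Phi''},\\
Q(\la)\vp(\la)&=a''(\la)-u\,a'(\la)+p\,a(\la)+\ip{K_\la}{Q\Phi}.
\end{align*}
Subtract, and use $p+\ip a{\Phi'}=V$:
\be\label{eq:subtract}
\vp''(\la)-Q(\la)\vp(\la)=-2Va(\la)+\ip{K_\la}{\Phi''-Q\Phi}.
\ee
In $H$ we have $\vp=P\Phi$ and $PQ=QP$, so \eqref{eq:subtract} reads $(P-G)(\Phi''-Q\Phi)=-2Va$. Hence
\be\label{eq:starkPhi}
\Phi''=Q\Phi-2V\Phi .
\ee
Putting this back into \eqref{eq:subtract} gives \eqref{eq:stark} for every $\la$.

\smallskip
\emph{Step 2: the cKdV equation.}
Let $q:=\ip{a'}{\Phi'}$ and $w:=\ip{a''}\Phi-q$, so that $p'=w+2q$.
From $a'''=Qa'+a/T$ and \eqref{eq:starkPhi},
\be\label{eq:w}
w'=\ip{a'''}\Phi-\ip{a'}{\Phi''}=\frac uT+2Vp .
\ee
Since $\pa_Ta=-\frac13a'''$, the $T$-derivative of the integrand in \eqref{eq:G} is a total derivative in $r$, and
\be\label{eq:GT}
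3\,\pa_TG=a''\otimes a-a'\otimes a'+a\otimes a'' .
\ee
Jacobi's formula and $Ra'=\Phi'+u\Phi$ then give
\be\label{eq:FT}
-3\,\pa_TF=2\ip{a''}\Phi-q-up=\tfrac12p'+\tfrac32w-up .
\ee
Differentiate in $X$, use \eqref{eq:w}, and substitute $p=\frac12(V+u^2)$ and $u'=V$:
\[
-3\,(\pa_TF)'=\tfrac12p''+\frac{3u}{2T}+2Vp-up'=\tfrac14V''+\tfrac32V^2+\frac{3u}{2T}.
\]
This is \eqref{eq:potential}.

\smallskip
\emph{Step 3: general $\s$.}
Let $\chi_n$ be the indicator function of $[-n,n]$, with $n>\max_i|\nu_i|$, and mark with an index $n$ the objects attached to $\chi_n\s$.
They are obtained by replacing $a$ with $\chi_na$ and $G$ with $\chi_nG\chi_n$ in $H$.
All limits below are locally uniform in $(X,T)$.
By \eqref{eq:bound}, $\chi_na\to a$ and $\chi_na'\to a'$ in $H$, and $\chi_nA\to A$ in Hilbert--Schmidt norm.
So $G_n\to G$ in trace norm, $G$ is continuous in $(X,T)$, and $R_n\to R$.
By \eqref{eq:fact}, \eqref{eq:phi}, and \eqref{eq:first}, the quantities $F_n$, $\Phi_n$, $\Phi_n'$, $u_n$, $p_n$, $q_n$, $V_n$, $\vp_n(\la)$ converge to their counterparts for $\s$.

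Recall that if $f_n$ and $f_n''$ converge locally uniformly, then so does $f_n'$, and the limit is $C^2$.
For $f_n=\vp_n(\la)$, this proves \eqref{eq:stark}.
For $f_n=p_n-2\int_0^Xq_n$, whose second derivative converges by \eqref{eq:w}, it shows that $w_n=f_n'$ converges.
Therefore $p_n'=w_n+2q_n$ converges, hence so does $V_n'=2p_n'-2u_nV_n$, and so does $\pa_TF_n$ by \eqref{eq:FT}.
We can now pass to the limit in \eqref{eq:potential}, integrated in $X$ over a bounded interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
The last two terms of \eqref{eq:potential} are $C^1$ in $X$, and differentiating once gives \eqref{eq:grouped}.
Derivatives of distributions commute, so \eqref{eq:cKdV} holds in the sense of distributions.
On an open set where $\pa_X^3V$ is continuous, the distribution $\pa_TV$ is then continuous, and is thus a classical derivative.
If $\s$ decays faster than every power at $-\infty$, then $a$ is a smooth $H$-valued function of $(X,T)$, and \eqref{eq:GT} passes to the limit in Step~3.
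Together with $G'=-a\otimes a$, it shows that $G$ is smooth in trace norm, so $F$ is smooth.
\end{proof}

\subsection{Trace formula}

From now on, $T=1$ and $X=s$. Fix $s$, and introduce a signed measure and a function by
\[
\rho:=\Phi\,\omega=\s(\la)\vp(\la)\d\la+\sum_{i=1}^mc_i\delta_{\nu_i},\qquad
k(r):=\begin{cases}\int_\R\Ai(\la+r)\,\d\rho(\la),&r\geq s,\\0,&r<s.\end{cases}
\]
On $[s,+\infty)$ we have $k=A^*\Phi=\ip{\Ai(\cdot+r)}\Phi$.
So $k$ is square integrable, is $C^1$ on $[s,+\infty)$, tends to $0$ by \eqref{eq:decay}, and has $k(s)=u$.
Since $G\Phi=Ak$, definition \eqref{eq:phi} becomes
\be\label{eq:transf}
\vp(\la)=\Ai(\la+s)+\wh k(\la).
\ee
In particular, $\vp$ is entire, and it differs from $a$ by an element of $L^2(\R)$.

\begin{lemma}\label{lem:trace}
We have $V=2\int_\R\dot\vp\,\d\rho$, and the integral converges absolutely.
\end{lemma}
\begin{proof}
The function $N(\la):=\bigl(\int_s^{+\infty}\Ai'(\la+r)^2\d r\bigr)^{1/2}$ is $O(|\la|^{\frac34})$ at $-\infty$ and decays exponentially at $+\infty$.
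Since $a=O(|\la|^{-\frac14})$ at $-\infty$, the decay of $\s$ gives $\s Na\in L^1(\R)$ and $\s N\in L^2(\R)$.
By \eqref{eq:transf}, it follows that $\int N\,\d|\rho|<\infty$.
The Cauchy--Schwarz inequality in $r$ therefore justifies Fubini's theorem when we integrate
\[
\dot\vp(\la)=a'(\la)+\int_s^{+\infty}k(r)\Ai'(\la+r)\,\d r
\]
against $\rho$. By \eqref{eq:first}, the result is
\[
\int_\R\dot\vp\,\d\rho=p+\int_s^{+\infty}k(r)k'(r)\,\d r=p-\tfrac12u^2=\tfrac12V.\qedhere
\]
\end{proof}

The next lemma evaluates the contribution of the point masses to this integral.

\begin{lemma}\label{lem:division}
For $i=1,\dots,m$,
\[
c_i\,\dot\vp(\nu_i)=\int_\R\frac{(1-\s(\la))\,\vp(\la)^2}{\la-\nu_i}\,\d\la,
\]
and the integral converges absolutely.
\end{lemma}
\begin{proof}
Let $f(\la):=\vp(\la)/(\la-\nu_i)$.
By \eqref{eq:components} and \eqref{eq:transf}, $f$ is entire and lies in $L^1(\R)\cap L^2(\R)$, and $f\vp\in L^1(\R)$.
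So $h:=\wh f$ is continuous and square integrable.
We claim that $h=0$ on $(-\infty,s]$.

Let $g\in C_c^\infty(-\infty,s)$.
Two integrations by parts show that the Airy transform of $g''-rg$ is $\la\wh g$.
In particular $\la\wh g\in L^2$, so $\wh g\in L^1$, and the inversion formula for $g$ holds at every point. Thus
\[
\int h\,\bigl(g''-(r+\nu_i)g\bigr)\d r=\int f\,(\la-\nu_i)\,\wh g\,\d\la=\int\bigl(\Ai(\la+s)+\wh k\bigr)\wh g\,\d\la=g(s)+\int kg\,\d r=0 .
\]
Hence $h''=(r+\nu_i)h$ on $(-\infty,s)$.
Nonzero solutions of this equation oscillate at $-\infty$ with amplitude of exact order $|r|^{-\frac14}$, so they are not square integrable.
This proves the claim on $(-\infty,s)$, and $h(s)=0$ by continuity.

The claim gives $Ah=\wh h=f$ at every point, both sides being continuous. Therefore
\[
\int f\vp\,\d\la=h(s)+\int hk\,\d r=\int_s^{+\infty}h\,A^*\Phi\,\d r=\ip f\Phi=\int\s f\vp\,\d\la+c_i\,\dot\vp(\nu_i).
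\]
In the last step we used $f(\nu_i)=\dot\vp(\nu_i)$, and $f(\nu_j)=0$ for $j\neq i$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:I} and~\ref{thm:II}}\label{sec:proofs}

We now let $\s$ be smooth. Lemma~\ref{lem:trace} says that
\[
V=\int_\R\s\,\pa_\la(\vp^2)\,\d\la+2\sum_{i=1}^mc_i\,\dot\vp(\nu_i).
\]
By \eqref{eq:bound}, \eqref{eq:Gprime}, and \eqref{eq:phi}, we have $\s\vp^2=O(\s b)\to0$ as $\la\to\pm\infty$.
An integration by parts and Lemma~\ref{lem:division} thus give
\be\label{eq:trace}
V=-\int_\R\vp^2\s'\,\d\la+\sum_{i=1}^m\int_\R\frac{2(1-\s)\,\vp^2}{\la-\nu_i}\,\d\la .
\ee

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Take $m=0$, fix $\la$ and $\mu$, and let $s\to+\infty$.
By \eqref{eq:decay} and \eqref{eq:first}, $\|R\|$ stays bounded, while $F$, $\Phi$, and $\Phi'$ tend to $0$.
Since $K(\la,\la)=O(\Ai(\la+s)^2)$, \eqref{eq:Gprime} gives $\|K_\la\|=o(\Ai(\la+s))$.
Hence, by \eqref{eq:phi}, \eqref{eq:phiprime}, and \eqref{eq:L},
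\be\label{eq:limits}
\vp(\la)\sim\Ai(\la+s),\qquad \vp'(\la)\to0,\qquad L(\la,\mu)\to0 .
\ee
With \eqref{eq:stark}, this shows that $\vp=\vp_\emptyset$ solves \eqref{eq:BVP}.
If $\psi$ is another solution, then $(\psi/\vp)'=C/\vp^2$ for large $s$, where $C$ is the constant Wronskian.
Since $\psi/\vp\to1$ and $\vp\to0$, we must have $C=0$, and so $\psi=\vp$.

Next, differentiate $L(\la,\mu)=K(\la,\mu)+\ip{K_\la}{RK_\mu}$ using \eqref{eq:Gprime} and \eqref{eq:first}:
\[
L'(\la,\mu)=-\bigl(a(\la)+\ip{K_\la}\Phi\bigr)\bigl(a(\mu)+\ip{K_\mu}\Phi\bigr)=-\vp(\la)\vp(\mu).
\]
By \eqref{eq:stark}, for $\la\neq\mu$ the quotient in \eqref{eq:I2} has the same derivative.
Both vanish at $s=+\infty$ by \eqref{eq:limits}.
This proves \eqref{eq:I2} with $L_s^\s=L$, and \eqref{eq:I1} is then Proposition~\ref{prop:fact}.

Finally, $0\leq u\leq\|R\|\,\|a\|^2$. Since $\Ai(x)^2\leq C|x|^{-\frac12}$ on $\R$, for large $s$ we have
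\[
\|a\|^2\leq C\int_{-\infty}^{-s/2}|\la|^{-\frac32-\kappa}|\la+s|^{-\frac12}\d\la+\int_{s/2}^{+\infty}\Ai(x)^2\d x=O(s^{-1-\kappa}).
\]
So $su(s)\to0$, and an integration by parts gives
\[
F(s)=-\int_s^{+\infty}u(r)\,\d r=\int_s^{+\infty}(r-s)V(r)\,\d r .
\]
Inserting \eqref{eq:trace} with $m=0$ yields \eqref{eq:I3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
We have just identified $\vp_\emptyset$ with $\vp_\s(\cdot\,;s)$ and $L$ with $L_s^\s$.
By the Schur complement formula, the right side of \eqref{eq:darboux} is therefore \eqref{eq:II1}, so $\vp=\vp_\s(\cdot\,;s|\un)$.
The three assertions are now \eqref{eq:components}, \eqref{eq:stark}, and \eqref{eq:trace}.
\end{proof}

\begin{remark}
Smoothness of $\s$ entered only in the integration by parts leading to \eqref{eq:trace}.
The theorems thus hold when $\s$ is merely of locally bounded variation, with $\s'(\la)\d\la$ replaced by the Stieltjes measure $\d\s(\la)$.
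This includes the weights with finitely many jumps considered in \cite{CGRT}.
\end{remark}

\section{Regularity of the cKdV solutions}\label{sec:4}

We finish by showing that the terms grouped in \eqref{eq:grouped} cannot always be separated.

\begin{proposition}\label{prop:example}
There is a function $\s$ satisfying Assumption~\ref{ass}, with $\kappa=\frac12$, such that $\pa_XV_\s(X,1|\emptyset)$ is not differentiable at $X=0$.
\end{proposition}
\begin{proof}
Take $m=0$ and $T=1$, and let $\s$ be supported in $(-\infty,-1]$ with $0\leq\s\leq\la^{-2}$.
Put $f_\s(X):=\|a\|^2=\int\s(\la)\Ai(\la+X)^2\d\la$. This is a $C^2$ function which depends linearly on $\s$.

We first show that $V'-f_\s''$ is locally Lipschitz.
We work with the truncations of Step~3 in Proposition~\ref{prop:equations} and drop the index $n$.
All bounds are uniform in $n$ and locally uniform in $X$.
The kernel $K$ defines an orthogonal projection on $L^2(\R)$, and $\s Q^2$ is bounded, so $\|GQg\|\leq\|\s Qg\|_{L^2(\R)}\leq C\|g\|$.
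Hence the adjoint $QG$ is bounded too.
From $\Phi=a+G\Phi$ and $\Phi'=a'-ua+G\Phi'$ we obtain
\begin{align*}
\ip{a'''}\Phi&=u+\ip{a'}{a''}+\ip{a'}{QG\Phi}=\ip{a'}{a''}+O(1),\\
\ip{a''}{\Phi'}&=\ip{a'}{a''}-u\ip{a''}a+\ip a{QG\Phi'}=\ip{a'}{a''}+O(1).
\end{align*}
Now $V=2p-u^2$ and $p'=2\ip{a''}\Phi-w$, while $V'$ and $w'$ are bounded by Step~3.
So $V''=8\ip{a'}{a''}+O(1)$.
On the other hand, $f_\s'''=8\ip{a'}{a''}+2f_\s$.
Thus $V''-f_\s'''=O(1)$, and letting $n\to\infty$ gives the Lipschitz property.

It remains to choose $\s$ such that $\ell_h(\s):=(f_\s''(h)-f_\s''(0))/h$ is unbounded as $h\downarrow0$.
The function $\gamma:=(\Ai^2)'''$ satisfies
\[
|\gamma(\la)|=\tfrac4\pi|\la|\,\bigl|\cos\bigl(\tfrac43|\la|^{\frac32}\bigr)\bigr|+O(|\la|^{-\frac12}),\qquad\la\to-\infty,
\]
so $\int_{-\infty}^{-1}\la^{-2}|\gamma|\,\d\la=\infty$.
The zeros of $\gamma$ split $(-\infty,-1)$ into intervals $I_l$.
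Choose $\s_l\in C_c^\infty(I_l)$ with $0\leq\s_l\leq\la^{-2}$ and $\int\s_l|\gamma|\geq\frac12\int_{I_l}\la^{-2}|\gamma|$.
The functional $(t_l)\mapsto\ell_h(\sum_lt_l\s_l)$ on $\ell^\infty$ has finite norm $\sum_l|\ell_h(\s_l)|$, and by Fatou's lemma
\[
\liminf_{h\downarrow0}\sum_l|\ell_h(\s_l)|\geq\sum_l\Bigl|\int\s_l\gamma\,\d\la\Bigr|=\infty .
\]
By the uniform boundedness principle, $\ell_h(\sum_lt_l\s_l)$ is unbounded as $h\downarrow0$ for some bounded sequence $(t_l)$.
Passing to its positive or negative part and rescaling, we may take $0\leq t_l\leq1$.
The locally finite sum $\s=\sum_lt_l\s_l$ is smooth and has the required property.
\end{proof}

\end{document}
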